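\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\dif{{\mathord{\rm d}}}
\def\mE{{\mathbb E}}\def\mP{{\mathbb P}}\def\mR{{\mathbb R}}
\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cD{{\mathcal D}}
\def\cL{{\mathcal L}}\def\cN{{\mathcal N}}
\def\sF{{\mathscr F}}\def\sG{{\mathscr G}}\def\sL{{\mathscr L}}
\DeclareMathOperator{\Tr}{Tr}
\allowdisplaybreaks

\begin{document}

\title[Averaging and normal deviations for multiscale SPDEs]
{A short proof of strong averaging and normal deviations for multiscale
stochastic partial differential equations}
\author{Claude}
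\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two theorems of R\"ockner, Xie and Yang on fully
coupled slow-fast stochastic partial differential equations with H\"older
coefficients: strong averaging with order $1/2$, and normal deviations with
every order below $1/2$. The Poisson equation is solved by inverting one bounded
operator, and both theorems are deduced from one summation by parts. No Galerkin
approximation, Schauder estimate or Kolmogorov equation is needed. The proof
allows arbitrary initial data and gives the rate $\sqrt\eps\log^2(e/\eps)$ for
the normal deviations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H_1$ and $H_2$ be separable Hilbert spaces and let $\eps\in(0,1]$. This paper
concerns the slow-fast system
\begin{equation}\label{spde}
\left\{\begin{aligned}
&\dif X^\eps_t=AX^\eps_t\dif t+F(X^\eps_t,Y^\eps_t)\dif t+\dif W^1_t,
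&&X^\eps_0=x\in H_1,\\
&\dif Y^\eps_t=\eps^{-1}\big[BY^\eps_t+G(X^\eps_t,Y^\eps_t)\big]\dif t
+\eps^{-1/2}\dif W^2_t,&&Y^\eps_0=y\in H_2,
\end{aligned}\right.
\end{equation}
with negative self-adjoint operators $A,B$ and independent Wiener processes
$W^1,W^2$. On times of order $\eps$ the slow variable hardly moves, and the fast
one behaves like a time change of the solution to the frozen equation
\begin{equation}\label{froz}
\dif Y^x_t=BY^x_t\dif t+G(x,Y^x_t)\dif t+\dif W^2_t,\qquad Y_0^x=y.
\end{equation}
Write $\mu^x$ for its invariant measure. The averaging principle says that
$X^\eps$ is close to the solution of
\begin{equation}\label{ave}
\dif\bar X_t=A\bar X_t\dif t+\bar F(\bar X_t)\dif t+\dif W^1_t,\quad\bar X_0=x,
\qquad\bar F(x):=\int_{H_2}F(x,y)\mu^x(\dif y).
\end{equation}
The problem of normal deviations is to find the limit law of
$$Z^\eps_t:=\eps^{-1/2}(X^\eps_t-\bar X_t).$$

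In finite dimensions both questions go back to Khasminskii \cite{K1,K2}; see
Pardoux and Veretennikov \cite{PV} for the approach by Poisson equations with a
parameter. For stochastic partial differential equations (SPDEs), averaging was
proved by Cerrai and Freidlin \cite{CF} and Cerrai \cite{Ce1}. Rates were obtained
in \cite{Br1,Br2,WR}, and normal deviations in \cite{Ce2,WR}.

R\"ockner, Xie and Yang \cite{RXY} treated \eqref{spde} with coefficients that are
only H\"older continuous in $y$. They proved strong convergence with order $1/2$
in the norms of $\cD((-A)^\gamma)$, and weak convergence of $Z^\eps_t$ with every
order below $1/2$. Their proof constructs a solution of the Poisson equation with
two derivatives in each variable and applies It\^o's formula to it along Galerkin
approximations. It uses moments of $AX^\eps_t$ and time regularity of $Y^\eps$ and
$Z^\eps$. For the normal deviations it also uses estimates for derivatives up to
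order four, several of them singular in time, of the solution to a Kolmogorov
equation on $H_1\times H_1$. The Poisson equation has since been applied to other
SPDEs \cite{GSX,RXY2,XY}, and the strong order $1/2$ was obtained under different
hypotheses in \cite{dF}. We know of no other proof of the two theorems under the
hypotheses of \cite{RXY}.

We prove both theorems without any of the ingredients just listed; see
{\bf Theorem \ref{main1}} and {\bf Theorem \ref{main2}}. The first step is to look
for the corrector in the form $Rg$, where $R$ is the Ornstein--Uhlenbeck resolvent
and $g$ is merely Borel. The Poisson equation becomes the inversion of a bounded
operator which is affine in $G(x,\cdot)$. Since inversion is smooth, the regularity
in $x$ of the corrector and of $\bar F$ follows at once; see
{\bf Theorem \ref{PP}}.

Next, we freeze the corrector on a time grid, so that It\^o's formula is needed in
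the fast variable only (Lemma \ref{key}). We put the whole path of $W^1$ into the
initial $\sigma$-field. This allows the frozen value of the slow variable to include
the \emph{next} increment of $W^1$, and then the jumps of the corrector are
martingale differences up to summable errors. With mesh $\eps^2$ we obtain a
martingale approximation that is accurate enough for both theorems.

Finally, given $W^1$, the linearization of \eqref{ave} has a deterministic evolution
operator. Hence $Z^\eps_t$ is close to the terminal value of a martingale, and its
limit is conditionally Gaussian. We compare the two by exchanging their increments.
The error is controlled by Lemma \ref{key} again, now with mesh $\eps$.

Several of these tools are borrowed. Treating an irregular drift as a perturbation
of the Ornstein--Uhlenbeck operator is as in Da Prato and Flandoli \cite{DF}. The
last step of Lemma \ref{harris} is the proof of Harris' theorem by Hairer and
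Mattingly \cite{HM}. Deducing regularity in a parameter from a spectral gap is a
known device \cite{CC,HMa}; Qian \cite{Qi} uses an inverse modulo constants for
finite-dimensional multiscale diffusions. Summation by parts with a frozen corrector
is classical in stochastic approximation \cite{BMP}. The closest use of it that we
know is by He, Mao, Sun and Xie \cite{HMSX}, who obtain the strong order $1/2$ for
finite-dimensional systems with fractional slow noise. The exchange of increments is
Lindeberg's method \cite{Li}. What we add is the anticipating choice of the frozen
point, and the way these tools are combined after conditioning on $W^1$.

Section 2 contains the hypotheses and the two theorems. The Poisson equation is
solved in Section 3, and the theorems are proved in Sections 4 and 5. Two elementary
bounds for the slow equations are in the Appendix. Apart from textbook stochastic
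analysis \cite{DZ}, the only result we quote is the well-posedness of \eqref{froz}.

\medskip
{\bf Notations:} Hilbert norms are written $|\cdot|$ and operator norms
$\|\cdot\|$. For $H=H_1$ or $H=\mR$, let $\cB_m$ be the Banach space of Borel maps
$f:H_2\to H$ with
$$\|f\|_m:=\sup_{y\in H_2}\frac{|f(y)|}{1+|y|^m}<\infty.$$
We use the same notation for operator-valued maps. A $\cB_m$-valued random variable
is called measurable if it is a pointwise limit of simple measurable ones. The space
$C_b^3(H_1)$ consists of the bounded real functions with three bounded Fr\'echet
derivatives. We set $\ell:=\log(e/\eps)$.

For a random element $\xi$ of a normed space and a number $c\ge0$, we write
$\xi=O(c)$ if
$$(\mE\|\xi\|^q)^{1/q}\le C_q\,c\quad\text{for every }q\ge1,$$
where $C_q$ does not depend on $\eps$, on time variables or on grid indices. By the
inequalities of H\"older and Minkowski, such bounds can be multiplied, summed and
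integrated. If $W$ is a trace class Wiener process and $\Sigma_s=O(c_s)$ is a
progressive operator-valued process, the Burkholder--Davis--Gundy inequality gives
\begin{equation}\label{bdg}
\int\Sigma_s\dif W_s=O\Big(\Big(\int c_s^2\dif s\Big)^{1/2}\Big).
\end{equation}
The same holds for cylindrical $W$ if $\Sigma_s=O(c_s)$ in Hilbert--Schmidt norm.

\section{Statement of the main results}

\subsection{Assumptions and preliminaries}

Let $(W^1,W^2)$ be an $(\sF_t)$-Wiener process whose components are independent and
have covariances $Q_1,Q_2$. Fix $p\ge1$ and $\eta\in(0,1)$.

\medskip\noindent{\bf (A1):} There are orthonormal bases $\{e_{i,n}\}$ of $H_i$ with
$$Ae_{1,n}=-\alpha_ne_{1,n},\qquad Be_{2,n}=-\beta_ne_{2,n},\qquad
Q_ie_{i,n}=\lambda_{i,n}e_{i,n},$$
where $\alpha_n,\beta_n,\lambda_{i,n}>0$ and $(\alpha_n)$, $(\beta_n)$ are
non-decreasing.

\medskip\noindent{\bf (A2):} The traces of $Q_1$, $Q_2$ and $(-A)Q_1$ are finite,
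and for some $\vartheta\ge\max(\eta,1-\eta)$ and all $T>0$,
$$\int_0^T\Upsilon_t^{(1+\vartheta)/2}\dif t<\infty,\qquad
\Upsilon_t:=\sup_n\frac{2\beta_n}{\lambda_{2,n}(e^{2\beta_nt}-1)}.$$

\noindent{\bf (A3):} The maps $F,G$ are Borel and twice G\^ateaux differentiable in
$x$, each $G(x,\cdot)$ is $\eta$-H\"older on bounded sets, and for $j=1,2$,
\begin{gather*}
|F(x,y)|\le C_*(1+|x|+|y|^p),\qquad\|D_x^jF(x,y)\|\le C_*(1+|y|^p),\\
|G(x,y)|\le C_*,\qquad\|D^j_xG(x,y)\|\le C_*.
\end{gather*}

Conditions (A1) and (A2) are those of \cite{RXY}, and (A3) is implied by their
hypothesis $F\in C^{2,\eta}_p$, $G\in C_b^{2,\eta}$.

Under these conditions, \eqref{froz} has a mild solution for every initial point, and
it is pathwise unique. Weak existence is in \cite[Chapter 8]{DZ}; note that (A2) makes
$e^{tB}$ compact. Uniqueness is \cite[Theorem 7]{DF}, applied up to the exit times
from balls. Thus \eqref{froz} defines a Markov semigroup
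$T^x_tf(y):=\mE f(Y^x_t)$. This is our only use of $\eta$ and $\vartheta$. Afterwards
we need only that the non-increasing function $\Upsilon_t^{1/2}$ is integrable at $0$.

Throughout, $(X^\eps,Y^\eps)$ is any continuous adapted mild solution of
\eqref{spde}; its uniqueness plays no role. The mild formula gives
\begin{equation}\label{ybound}
|Y^\eps_t|\le e^{-\beta_1t/\eps}|y|+\frac{C_*}{\beta_1}+|\xi^\eps_t|,\qquad
\xi^\eps_t:=\eps^{-1/2}\int_0^te^{(t-s)B/\eps}\dif W^2_s.
\end{equation}
Here $\xi^\eps_t$ is Gaussian with $\mE|\xi^\eps_t|^2\le\Tr Q_2/(2\beta_1)$, so
$Y^\eps_t=O(1)$ for $t\ge0$. The same bound with $\eps=1$ holds for $Y^x_t$.

We use two spectral estimates. For $\gamma\ge0$, $r>0$, $h>0$ and $0\le u\le h$,
\begin{equation}\label{semi}
\|(-A)^\gamma e^{rA}\|\le C_\gamma r^{-\gamma},\qquad
\|e^{(r+u)A}-e^{rA}\|\le\frac h{r+h}.
\end{equation}
The second also holds for $r=0$. It follows from the convexity inequality
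$e^{-\alpha r}\le\frac r{r+h}e^{-\alpha(r+h)}+\frac h{r+h}$.

\subsection{Main results}

The existence and uniqueness of $\mu^x$ and $\bar X$ are proved in Lemmas
\ref{harris} and \ref{barx}.

\begin{theorem}[Strong convergence]\label{main1}
Assume {\bf (A1)}--{\bf (A3)}. For all $T>0$, $x\in H_1$, $y\in H_2$, $q\ge1$ and
$\gamma\in[0,1/2)$,
$$\sup_{t\in[0,T]}\mE\big|(-A)^\gamma(X^\eps_t-\bar X_t)\big|^q\le C_1\,\eps^{q/2}.$$
The constant depends only on $T,|x|,|y|,q,\gamma,p,C_*$ and $A,B,Q_1,Q_2$.
\end{theorem}

To describe the limit of $Z^\eps$, put $\delta F:=F-\bar F$ and let $\Psi$ solve
\begin{equation}\label{poF}
\cL_2\Psi=-\delta F,\qquad
\cL_2:=\langle By+G(x,y),D_y\rangle+\tfrac12\Tr[Q_2D_y^2].
\end{equation}
By this we mean that $\Psi(x,\cdot)\in\cB_p$ and
$(I-T^x_t)\Psi(x,\cdot)=\int_0^tT^x_s\delta F(x,\cdot)\dif s$ for all $t$. The
solution $\int_0^\infty T_t^x\delta F(x,\cdot)\dif t$ used in \cite{RXY} has this
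property. Let $\sigma:H_1\to\sL(H_1)$ be measurable for the strong operator topology,
with
\begin{equation}\label{sigma}
\tfrac12\langle\sigma(x)\sigma^*(x)v,v\rangle
=\int_{H_2}\langle\delta F(x,y),v\rangle\langle\Psi(x,y),v\rangle\,\mu^x(\dif y),
\qquad v\in H_1.
\end{equation}
This is the relation $\frac12\sigma\sigma^*=\overline{\delta F\otimes\Psi}$ of
\cite{RXY}, written for quadratic forms. By Lemma \ref{corr}, $\Psi$ and $\sigma$
exist, $\sigma$ is Hilbert--Schmidt, and $\sigma\sigma^*$ does not depend on the
choice of $\Psi$. Let $\tilde W$ be a cylindrical Wiener process on $H_1$ independent
of $W^1$, and let $\bar Z$ be the mild solution of
\begin{equation}\label{barz}
\dif\bar Z_t=A\bar Z_t\dif t+D\bar F(\bar X_t)\bar Z_t\dif t
+\sigma(\bar X_t)\dif\tilde W_t,\qquad\bar Z_0=0.
\end{equation}

\begin{theorem}[Normal deviations]\label{main2}
Assume {\bf (A1)}--{\bf (A3)}. For all $T>0$, $x\in H_1$, $y\in H_2$ and
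$\varphi\in C_b^3(H_1)$,
$$\sup_{t\in[0,T]}\big|\mE\varphi(Z^\eps_t)-\mE\varphi(\bar Z_t)\big|
\le C_2\sqrt\eps\,\log^2(e/\eps).$$
The constant depends only on $T,|x|,|y|,\varphi,p,C_*$ and $A,B,Q_1,Q_2$.
\end{theorem}

\begin{remark}
These statements contain Theorems 2.2 and 2.4 of \cite{RXY}, including the
independence of the constants from $\eta$. There the initial data lie in
$\cD((-A)^\theta)\times\cD((-B)^\theta)$ for some $\theta>0$. The strong estimate is
stated for $\gamma<\theta\wedge1/2$, and the weak one for $\varphi\in C_b^4$ with
rate $\eps^{1/2-\gamma}$, $\gamma\in(0,1/2)$.
\end{remark}

Only the law of $\bar Z$ matters, so we take $\tilde W$ independent of $\sF_\infty$.
Let $\sG_t$ be the $\sigma$-field generated by $\sF_t$ and the whole paths of $W^1$
and $\tilde W$. The increments of $W^2$ after time $t$ are independent of the triple
formed by $\sF_t$, the increments of $W^1$ after $t$, and $\tilde W$. Hence
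\emph{$W^2$ is a $(\sG_t)$-Wiener process}. Integrals against $W^2$ are taken in
$(\sG_t)$, those against $W^1$ in $(\sF_t)$, and those against $\tilde W$
conditionally on $\sF_\infty$.

\section{Poisson equation in Hilbert space}

In this section $m\in\{p,2p\}$, and all constants are independent of $x$. Put
$\xi_t:=\xi^1_t$ and $P_tg(y):=\mE g(e^{tB}y+\xi_t)$. For the law of $\xi_t$, the
squared Cameron--Martin norm of $e^{tB}k$ is at most $\Upsilon_t|k|^2$. The
Cameron--Martin formula therefore gives
\begin{equation}\label{cm}
P_tg(y+k)=\mE\Big[g(e^{tB}y+\xi_t)\,e^{\chi_t(k)-\frac12\mE\chi_t(k)^2}\Big],
\end{equation}
where $\chi_t(k)$ is linear in $k$, the pair $(\xi_t,\chi_t(k))$ is centered Gaussian,
and $\mE\chi_t(k)^2\le\Upsilon_t|k|^2$. So for $g\in\cB_m$ the map $P_tg$ is
Fr\'echet differentiable, with $DP_tg(y)k=\mE[g(e^{tB}y+\xi_t)\chi_t(k)]$ and
\begin{equation}\label{grad}
\|DP_tg(y)\|\le\Upsilon_t^{1/2}\big(P_t|g|^2(y)\big)^{1/2}
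\le C\Upsilon_t^{1/2}\|g\|_m(1+|y|^m).
\end{equation}
For $\lambda>0$ define the following operators on $\cB_m$:
$$Rg:=\int_0^\infty e^{-\lambda t}P_tg\,\dif t,\qquad
S_xg(y):=DRg(y)\,G(x,y),\qquad\cN_x:=I-\lambda R-S_x.$$
By \eqref{grad}, $\|S_x\|\le C\int_0^\infty e^{-\lambda t}\Upsilon_t^{1/2}\dif t$,
which tends to $0$ as $\lambda\to\infty$. Fix $\lambda$ so that $\|S_x\|\le1/2$ for
both values of $m$. We have
\begin{equation}\label{R}
\|Rg\|_m+\|DRg\|_m+\|\cN_xg\|_m\le C\|g\|_m.
\end{equation}
Formally $\cN_xg=-\cL_2Rg$, and Lemma \ref{ito} makes this precise. The Poisson
equation is thus solved by the next result.

\begin{theorem}\label{PP}
There are operators $\Gamma_x\in\sL(\cB_m)$, $x\in H_1$, such that
\begin{equation}\label{Gamma}
\cN_x\Gamma_xf=f-\mu^x(f),\qquad(\Gamma_xf)(0)=\mu^x(f),\qquad f\in\cB_m.
\end{equation}
The map $x\mapsto\Gamma_x$ is bounded and has a bounded, Lipschitz Fr\'echet
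derivative.
\end{theorem}

\subsection{Properties of the frozen resolvent}

\begin{lemma}\label{ito}
Let $(X,Y)=(X^\eps,Y^\eps)$, or let $(X,Y)=(x,Y^x)$ and $\eps=1$. For $s\le t$ and
every $\sG_s$-measurable $\cB_m$-valued random variable $g$,
\begin{equation}\label{itof}
\int_s^t\cN_{X_r}g(Y_r)\dif r
=\eps\big[Rg(Y_s)-Rg(Y_t)\big]+\sqrt\eps\int_s^tDRg(Y_r)\dif W^2_r.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{R} and approximation by simple random variables, we may take $g$
deterministic. By taking coordinates, we may take it scalar.

Suppose first that $g$ is a trigonometric polynomial in finitely many of the
coordinates $\langle y,e_{2,n}\rangle$. Then $Rg$ is a smooth function of these
coordinates with bounded derivatives, and
$\langle By,DRg\rangle+\frac12\Tr[Q_2D^2Rg]=\lambda Rg-g$. So \eqref{itof} is the
finite-dimensional It\^o formula.

Now let $g_j\to g$ pointwise with $\sup_j\|g_j\|_m<\infty$. By \eqref{grad} and
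dominated convergence, $Rg_j\to Rg$ and $DRg_j\to DRg$ pointwise, the latter in
operator norm. By \eqref{R} and \eqref{ybound}, each term of \eqref{itof} then
converges in $L^2(\Omega)$. The trigonometric polynomials form an algebra generating
the Borel $\sigma$-field, so the functional monotone class theorem gives \eqref{itof}
for bounded Borel $g$. Truncation gives it on $\cB_m$.
\end{proof}

Consider the Markov kernel $K_x:=\lambda\int_0^\infty e^{-\lambda t}T^x_t\dif t$.
For $f\in\cB_m$ and $g=(I-S_x)^{-1}f$ we have $\cN_xg=f-\lambda Rg$. By
\eqref{itof}, the process
$e^{-\lambda t}Rg(Y_t^x)+\int_0^te^{-\lambda r}f(Y^x_r)\dif r$ is a martingale.
Taking expectations and letting $t\to\infty$, we get
\begin{equation}\label{K}
K_x=\lambda R(I-S_x)^{-1},\qquad\text{and hence}\qquad\cN_x=(I-K_x)(I-S_x).
\end{equation}
Let $\dot\cB_m$ be the quotient of $\cB_m$ by the constant functions.

\begin{lemma}\label{harris}
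There are $C<\infty$ and $\varrho<1$ such that $K_x^{2j}$ has norm at most
$C\varrho^j$ on $\dot\cB_m$, for all $x$ and $j$. The semigroup $T^x_t$ has a unique
invariant probability measure $\mu^x$, and $\int|y|^m\mu^x(\dif y)\le C$.
\end{lemma}

\begin{proof}
Put $\Pi:=K_x^2$ and $w(y):=|y|^m$.

\smallskip\noindent{\bf Step 1.} By \eqref{ybound},
$T_t^xw\le(1+\frac{\beta_1}{2\lambda})e^{-\beta_1t}w+C$. Hence $K_xw\le cw+C$ with
$c=(\lambda+\beta_1/2)/(\lambda+\beta_1)<1$, and so
$$\Pi w\le cw+C_0$$
for some $C_0>0$. Set $r:=4C_0/(1-c)$.

\smallskip\noindent{\bf Step 2.} By \eqref{K} and \eqref{R}, there is $r_0>0$ such
that $|K_x(z,E)-K_x(z',E)|\le1/2$ for all Borel sets $E$ and all $|z|,|z'|\le r_0$.
For $0<t\le r_0/(2C_*)$ we have $|Y^x_t-e^{tB}y-\xi_t|\le r_0/2$, and therefore
$$\mP(|Y_t^x|\le r_0)\ge\mP(|e^{tB}y+\xi_t|\le r_0/2)
\ge e^{-\Upsilon_t|y|^2/2}\,\mP(|\xi_t|\le r_0/2)>0.$$
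The second inequality is \eqref{cm} at the origin with $k=y$, where by symmetry
$e^{\chi_t(y)}$ may be replaced by $\cosh\chi_t(y)\ge1$. Integrating in $t$, we find
$\kappa_0>0$ such that $K_x(y,\{|z|\le r_0\})\ge\kappa_0$ whenever $w(y)\le r$. Put
$\kappa:=\kappa_0^2/2$. For $w(y),w(y')\le r$ we obtain
\begin{equation}\label{overlap}
\Pi(y,E)-\Pi(y',E)
=\iint\big[K_x(z,E)-K_x(z',E)\big]K_x(y,\dif z)K_x(y',\dif z')\le1-\kappa.
\end{equation}

\smallskip\noindent{\bf Step 3.} With $b:=\kappa/(2r)$, the expression
$$[f]:=\sup_{y,y'}\frac{|f(y)-f(y')|}{1+bw(y)+bw(y')}$$
is an equivalent norm on $\dot\cB_m$. Let $[f]\le1$ and $u:=w(y)+w(y')$. If $u\le r$,
then by \eqref{overlap} there is a coupling of $\Pi(y,\cdot)$ and $\Pi(y',\cdot)$
whose components agree with probability at least $\kappa$. Thus
$$|\Pi f(y)-\Pi f(y')|\le1-\kappa+b(cr+2C_0)\le1-\kappa/2.$$
If $u>r$, any coupling gives
$$|\Pi f(y)-\Pi f(y')|\le1+b(cu+2C_0)\le1+\tfrac{1+c}2bu
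\le\frac{1+\frac{1+c}2br}{1+br}\,(1+bu).$$
So $[\Pi f]\le\varrho[f]$ with $\varrho<1$ independent of $x$, which is the first
claim.

It follows that
$|\Pi^jf(y)-\Pi^jf(0)|\le C\varrho^j\|f\|_m(1+w(y))$. Integrating against
$\Pi(0,\dif y)$ gives $|\Pi^{j+1}f(0)-\Pi^jf(0)|\le C\varrho^j\|f\|_m$. Hence
$\Pi^j(y,\cdot)$ converges in total variation to a probability measure $\mu^x$ that
does not depend on $y$. It is the only $\Pi$-invariant probability measure, and
$\mu^x(w)\le C_0/(1-c)$ by Step 1. Since $T_t^x$ commutes with $\Pi$, we have
$\mu^xT^x_t=\mu^x$. Conversely, a measure invariant for $(T_t^x)$ is $\Pi$-invariant.
\end{proof}

\subsection{Proof of Theorem \ref{PP}}

\begin{proof}[Proof of Theorem \ref{PP}]
The operator $S_x$ vanishes on constants and $K_x$ fixes them, so both act on
$\dot\cB_m$. By \eqref{K} and Lemma \ref{harris}, $\cN_x$ vanishes on constants and
has on $\dot\cB_m$ the uniformly bounded inverse
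$(I-S_x)^{-1}\sum_{j\ge0}K_x^j$. The operator
$$\cA_xg:=\cN_xg+g(0)$$
is the identity on constants and induces $\cN_x$ on the quotient. It is therefore
invertible on $\cB_m$, and $\Gamma_x:=\cA_x^{-1}$ is bounded uniformly in $x$. By
\eqref{K}, $\mu^x(\cN_xg)=0$. Integrating $\cA_xg=f$ against $\mu^x$ thus gives
$g(0)=\mu^x(f)$, and \eqref{Gamma} follows.

By (A3) and Taylor's formula on segments, $x\mapsto G(x,\cdot)$ has a bounded
Lipschitz Fr\'echet derivative for the supremum norm. The same holds for
$x\mapsto\cA_x$, which is a continuous affine function of $G(x,\cdot)$. It holds for
the inverse because $D\Gamma_xv=-\Gamma_x(D\cA_xv)\Gamma_x$.
\end{proof}

We apply the theorem to $F$. Define
\begin{gather*}
\Phi(x):=\Gamma_xF(x,\cdot)\in\cB_p,\qquad\Psi(x,\cdot):=R\Phi(x),\\
a(x,y):=D_y\Psi(x,y)\,Q_2\,D_y\Psi(x,y)^*,\qquad
\bar a(x):=\int_{H_2}a(x,y)\mu^x(\dif y).
\end{gather*}

\begin{lemma}\label{corr}
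{\rm(i)} The map $\Phi:H_1\to\cB_p$ is $C^1$, and for $x,v\in H_1$,
\begin{equation}\label{Phi}
\begin{aligned}
\|\Phi(x)\|_p+\|D\Phi(x)\|&\le C(1+|x|),\\
\|\Phi(x+v)-\Phi(x)\|_p&\le C(1+|x|)|v|,\\
\|\Phi(x+v)-\Phi(x)-D\Phi(x)v\|_p&\le C(1+|x|)|v|^2.
\end{aligned}
\end{equation}
The same statements hold for $\bar F:H_1\to H_1$.

\noindent{\rm(ii)} The function $\Psi$ solves \eqref{poF}, and any other solution
differs from it by a function of $x$. For every solution, \eqref{sigma} is equivalent
to $\sigma\sigma^*=\bar a$. Moreover $\bar a(x)\ge0$ and
$\Tr\bar a(x)\le C(1+|x|)^2$.
\end{lemma}

\begin{proof}
(i) By (A3), the map $x\mapsto F_x:=F(x,\cdot)\in\cB_p$ has linear growth and a bounded
Lipschitz derivative. The claims follow from Theorem \ref{PP} and the identity
$$\Phi(x+v)-\Phi(x)=\Gamma_{x+v}(F_{x+v}-F_x)+(\Gamma_{x+v}-\Gamma_x)F_x.$$
They pass to $\bar F$ because $\bar F(x)=\Phi(x)(0)$.

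(ii) Since $\cN_x\Phi(x)=\delta F(x,\cdot)$, taking expectations in \eqref{itof} shows
that $\Psi$ solves \eqref{poF}. The difference of two solutions is fixed by $K_x$, so
it is constant in $y$ by Lemma \ref{harris}. As $\delta F(x,\cdot)$ is centered, such
a difference does not affect \eqref{sigma}.

Let $u:=\langle\Psi(x,\cdot),v\rangle$ and $f:=\langle\delta F(x,\cdot),v\rangle$. By
\eqref{itof}, $\dif u(Y^x_t)=-f(Y^x_t)\dif t+Du(Y^x_t)\dif W^2_t$. Squaring this real
semimartingale gives
$$T_1^x(u^2)-u^2=\int_0^1T_t^x\big(\langle a(x,\cdot)v,v\rangle-2uf\big)\dif t.$$
Integration against $\mu^x$ yields $\langle\bar a(x)v,v\rangle=2\mu^x(uf)$, as
required. The trace bound follows from \eqref{R}, \eqref{Phi} and $\Tr Q_2<\infty$.
\end{proof}

\begin{remark}
The factor $1+|x|$ in the bound for $D\bar F$, which is absent from
\cite[Lemma 3.7]{RXY}, is needed. In one dimension, $B=-1$, $G=\sin x$ and
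$F=x\cos y$ give $\bar F(x)=e^{-Q_2/4}x\cos(\sin x)$. We shall absorb this factor
using the Gaussian tails of $\bar X$.
\end{remark}

\section{Strong convergence in the averaging principle}

From now on $T$ and the initial data are fixed, and we write $X,Y,Z$ for
$X^\eps,Y^\eps,Z^\eps$. We have $X_t,Y_t=O(1)$ by \eqref{ybound} and Lemma
\ref{slow}.

\subsection{Fluctuation estimates}

Given $t\in(0,T]$ and a mesh $h\in\{\eps,\eps^2\}$, put
$$n:=\lceil t/h\rceil,\qquad t_k:=kh,\qquad
I_k:=[t_k,t_{k+1}\wedge t]\quad(0\le k<n).$$
Note that $nh\le T+1$, $\log n\le C\ell$ and $h\ell\le C\sqrt h$.

\begin{lemma}[Frozen corrector]\label{key}
Let $(g_s)_{s\le t}$ be a $(\sG_s)$-adapted $\cB_m$-valued process, continuous on
$[0,t)$. Let $\hat g_k=O(1)$ be $\sG_{t_k}$-measurable and $\cB_m$-valued. Suppose
that
$$g_s-\hat g_k=O(d_k)\quad\text{for }s\in I_k,\qquad\sum_{k<n}d_k^2\le C.$$
Then
$$\int_0^t\cN_{X_s}g_s(Y_s)\dif s=\sqrt\eps\int_0^tDRg_s(Y_s)\dif W^2_s
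+\eps\sum_{k=1}^{n-1}R(\hat g_k-\hat g_{k-1})(Y_{t_k})+O(\sqrt h).$$
\end{lemma}

\begin{proof}
Apply \eqref{itof} to $\hat g_k$ on $I_k$ and sum over $k$. The endpoint terms add up
to the sum in the statement plus
$\eps[R\hat g_0(Y_0)-R\hat g_{n-1}(Y_t)]=O(\eps)$, and $\eps\le\sqrt h$. Now replace
$\hat g_k$ by $g_s$ in both integrals. By \eqref{R} and \eqref{bdg}, the errors are
$O(h\sum d_k)$ and $O((\eps h\sum d_k^2)^{1/2})$. Both are $O(\sqrt h)$, since
$\sum d_k\le C\sqrt n$.
\end{proof}

Define
$$M_t:=\int_0^tD_y\Psi(X_s,Y_s)\dif W^2_s,\qquad
J_t:=\frac1{\sqrt\eps}\int_0^te^{(t-s)A}\delta F(X_s,Y_s)\dif s.$$
The integrand of $M$ is $O(1)$ by \eqref{R} and \eqref{Phi}.

\begin{lemma}[Martingale approximation]\label{mart}
For $\gamma\in[0,1/2)$ and $t\in[0,T]$,
$$(-A)^\gamma\Big(J_t-\int_0^te^{(t-s)A}\dif M_s\Big)=O(\eps^{1/2-\gamma}\ell^2).$$
\end{lemma}

\begin{proof}
{\bf Step 1.} We show that
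\begin{equation}\label{rho}
\rho_t:=\frac1{\sqrt\eps}\int_0^t\delta F(X_s,Y_s)\dif s-M_t=O(\sqrt\eps\,\ell).
\end{equation}
Take $h=\eps^2$ and set
$$V:=X-W^1,\qquad\Delta_k:=W^1_{t_{k+1}}-W^1_{t_k},\qquad
\hat X_k:=X_{t_k}+\Delta_k.$$
Then $\hat X_k$ is $\sG_{t_k}$-measurable. By Lemma \ref{slow} and \eqref{Phi}, Lemma
\ref{key} applies to $g_s=\Phi(X_s)$ and $\hat g_k=\Phi(\hat X_k)$, with
$d_k=\sqrt h+1/(k+1)$. It gives
$$\rho_t=\sqrt\eps\sum_{k=1}^{n-1}
R\big(\Phi(\hat X_k)-\Phi(\hat X_{k-1})\big)(Y_{t_k})+O(\sqrt\eps).$$
By the choice of $\hat X_{k-1}$ we have $X_{t_k}-\hat X_{k-1}=V_{t_k}-V_{t_{k-1}}$,
which is $O(h\ell+1/k)$ by Lemma \ref{slow}. Expanding both values of $\Phi$ around
$X_{t_k}$ by \eqref{Phi}, we get
$$R\big(\Phi(\hat X_k)-\Phi(\hat X_{k-1})\big)(Y_{t_k})
=D_x\Psi(X_{t_k},Y_{t_k})\Delta_k+O(h\ell+1/k).$$
The operators $D_x\Psi(X_{t_k},Y_{t_k})$ are $\sF_{t_k}$-measurable and $O(1)$, so the
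main terms sum to $O(1)$ by \eqref{bdg}. The errors sum to $O(\ell)$. This proves
\eqref{rho}.

\smallskip\noindent{\bf Step 2.} The quantity to be estimated is
$\int_0^t(-A)^\gamma e^{(t-s)A}\dif\rho_s$. Split the integral at
$\tau:=(t-\eps)^+$. On $[\tau,t]$ we bound the two parts of $\rho$ separately by
\eqref{semi} and \eqref{bdg}, and obtain
$$O\Big(\eps^{-1/2}\int_0^\eps r^{-\gamma}\dif r
+\Big(\int_0^\eps r^{-2\gamma}\dif r\Big)^{1/2}\Big)=O(\eps^{1/2-\gamma}).$$
If $\tau>0$, integration by parts turns the integral over $[0,\tau]$ into
$$(-A)^\gamma e^{\eps A}\rho_\tau-\int_0^\tau(-A)^{1+\gamma}e^{(t-s)A}\rho_s\dif s.$$
This is $O(\eps^{1/2-\gamma}\ell^2)$ by \eqref{rho} and \eqref{semi}, because
$\int_\eps^tr^{-1-\gamma}\dif r\le C\eps^{-\gamma}\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Let $L:=C(1+\sup_{t\le T}|\bar X_t|)$, with $C$ as in \eqref{Phi}. By Lemma
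\ref{barx}, $e^{cL}=O(1)$ for every $c>0$.

\begin{proof}[Proof of Theorem \ref{main1}]
Since $\gamma<1/2$, Lemma \ref{mart}, \eqref{bdg} and \eqref{semi} give
$(-A)^\gamma J_t=O(1)$. Subtracting the mild equations for $X$ and $\bar X$, we find
\begin{equation}\label{Z}
Z_t=J_t+\int_0^te^{(t-s)A}\,\frac{\bar F(X_s)-\bar F(\bar X_s)}{\sqrt\eps}\,\dif s.
\end{equation}
By Lemma \ref{corr} at the base point $\bar X_s$, the fraction has norm at most
$L|Z_s|$. Gronwall's inequality, applied pathwise, yields
$$|Z_t|\le|J_t|+Le^{LT}\int_0^t|J_s|\dif s=O(1).$$
Using \eqref{Z} once more,
$$|(-A)^\gamma Z_t|\le|(-A)^\gamma J_t|+CL\int_0^t(t-s)^{-\gamma}|Z_s|\dif s=O(1),$$
which is the assertion.
\end{proof}

\section{Normal deviations}

\subsection{The linearized equation}

Put $\Lambda_s:=D\bar F(\bar X_s)$, so that $\|\Lambda_s\|\le L$. Let $U(t,s)$,
$0\le s\le t\le T$, be the evolution operator of $A+\Lambda_s$. It is defined pathwise
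by iterating either of the equations
\begin{equation}\label{U}
U(t,s)-e^{(t-s)A}=\int_s^te^{(t-r)A}\Lambda_rU(r,s)\dif r
=\int_s^tU(t,r)\Lambda_re^{(r-s)A}\dif r,
\end{equation}
both of which produce the same series. The series shows that
$\|U(t,s)\|\le e^{LT}=O(1)$, and that $U(t,s)$ is a norm-continuous function of the
path $\bar X\in C([0,T];H_1)$. In particular $U$ is $\sG_0$-measurable. By the last
expression in \eqref{U} and by \eqref{semi}, $U(t,\cdot)$ is norm-continuous on
$[0,t)$, and
\begin{equation}\label{Uinc}
U(t,s)-U(t,s')=O\Big(\frac\eps{t-s'+\eps}+\eps\ell\Big),\qquad
s\le s'\le(s+\eps)\wedge t.
\end{equation}

\begin{lemma}\label{lin}
For $t\in[0,T]$,
$$Z_t=\int_0^tU(t,s)\dif M_s+O(\sqrt\eps\,\ell^2),\qquad
\bar Z_t=\int_0^tU(t,s)\sigma(\bar X_s)\dif\tilde W_s.$$
\end{lemma}

\begin{proof}
By Lemma \ref{corr}, the fraction in \eqref{Z} differs from $\Lambda_sZ_s$ by at most
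$L\sqrt\eps|Z_s|^2$. This is $O(\sqrt\eps)$ by Theorem \ref{main1}. Together with Lemma
\ref{mart} for $\gamma=0$, it gives
$$Z_t=j_t+\int_0^te^{(t-r)A}\Lambda_rZ_r\dif r,\qquad
j_t=\int_0^te^{(t-s)A}\dif M_s+O(\sqrt\eps\,\ell^2).$$
By \eqref{U}, the unique solution of this Volterra equation is
$Z_t=j_t+\int_0^tU(t,r)\Lambda_rj_r\dif r$. The error in $j$ contributes
$O(\sqrt\eps\,\ell^2)$. Since $U$ and $\Lambda$ are $\sG_0$-measurable, the stochastic
Fubini theorem shows that the main part of $j$ contributes
$$\int_0^t\Big(e^{(t-s)A}+\int_s^tU(t,r)\Lambda_re^{(r-s)A}\dif r\Big)\dif M_s
=\int_0^tU(t,s)\dif M_s.$$
The same computation with $j_t=\int_0^te^{(t-s)A}\sigma(\bar X_s)\dif\tilde W_s$
solves \eqref{barz} and gives the second formula.
\end{proof}

\subsection{Lindeberg interpolation}

Fix $t\in(0,T]$ and $\varphi\in C_b^3(H_1)$. For $s\in[0,t]$ put $U_s:=U(t,s)$ and
$$N_s:=\int_0^sU_r\dif M_r,\qquad
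\zeta_s:=\int_s^tU_r\sigma(\bar X_r)\dif\tilde W_r,\qquad
\Theta_s:=U_s^*\,D^2\varphi(N_s+\zeta_s)\,U_s.$$
The process $N_s+\zeta_s$ runs from $\bar Z_t$ to $N_t$. Since $\zeta$ is
$\sG_0$-measurable, this process is $(\sG_s)$-adapted. By \eqref{bdg},
\begin{equation}\label{Ninc}
|N_s-N_r|+|\zeta_s-\zeta_r|=O(|s-r|^{1/2}).
\end{equation}

\begin{lemma}\label{lind}
We have
\begin{equation}\label{interp}
\mE\varphi(N_t)-\mE\varphi(\bar Z_t)
=\frac12\,\mE\int_0^t\Tr\big[\Theta_s\big(a(X_s,Y_s)-\bar a(\bar X_s)\big)\big]\dif s.
\end{equation}
\end{lemma}

\begin{proof}
Let $0\le r<u\le t$. It\^o's formula in $(\sG_s)$ gives
$$\mE\varphi(N_u+\zeta_u)-\mE\varphi(N_r+\zeta_u)
=\frac12\mE\int_r^u\Tr\big[D^2\varphi(N_s+\zeta_u)\,U_sa(X_s,Y_s)U_s^*\big]\dif s.$$
Next, condition on $\sF_\infty$ and on the increments of $\tilde W$ after $u$. Then
$s\mapsto\zeta_r-\zeta_s$ is a Wiener integral on $[r,u]$, and It\^o's formula gives
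\begin{align*}
&\mE\varphi(N_r+\zeta_r)-\mE\varphi(N_r+\zeta_u)\\
&\qquad=\frac12\mE\int_r^u\Tr\big[D^2\varphi(N_r+\zeta_u+\zeta_r-\zeta_s)\,
U_s\bar a(\bar X_s)U_s^*\big]\dif s.
\end{align*}
The operators $a(X_s,Y_s)$ and $\bar a(\bar X_s)$ are $O(1)$ in trace norm, and
$D^2\varphi$ is Lipschitz. By \eqref{Ninc}, replacing the argument of $D^2\varphi$ by
$N_s+\zeta_s$ changes each right-hand side by at most $C(u-r)^{3/2}$. Subtract the two
identities, sum over a partition of $[0,t]$, and let its mesh tend to $0$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemma \ref{lin}, $|\mE\varphi(Z_t)-\mE\varphi(N_t)|\le C\sqrt\eps\,\ell^2$. It
remains to show that the time integral in \eqref{interp} is $O(\sqrt\eps)$.

For $x\in H_1$ and $\Theta\in\sL(H_1)$, set
$$g(x,\Theta):=\Gamma_x\big(\Tr[\Theta\,a(x,\cdot)]\big)\in\cB_{2p}.$$
This is linear in $\Theta$. By Theorem \ref{PP}, \eqref{R}, \eqref{Phi} and
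$\Tr Q_2<\infty$,
\begin{equation}\label{glip}
\|g(x,\Theta)-g(x',\Theta')\|_{2p}
\le C(1+|x|+|x'|)^2\big(\|\Theta\|\,|x-x'|+\|\Theta-\Theta'\|\big).
\end{equation}
Let $g_s:=g(X_s,\Theta_s)=O(1)$. This process is continuous on $[0,t)$. It is
$(\sG_s)$-adapted, because $g_s$ is a continuous function of
$(X_s,N_s+\zeta_s,\bar X)$, which takes values in a separable space. By \eqref{Gamma},
the integrand in \eqref{interp} equals
$$\cN_{X_s}g_s(Y_s)+\big[g(X_s,\Theta_s)-g(\bar X_s,\Theta_s)\big](0).$$
The second term is $O(\sqrt\eps)$ by \eqref{glip} and Theorem \ref{main1}.

For the first term we use Lemma \ref{key} with $h=\eps$ and $\hat g_k=g_{t_k}$. For
$s\in I_k$ we have $\eps/(t-s+\eps)\le2/(n-k)$. Hence \eqref{glip}, \eqref{Uinc},
\eqref{Ninc} and Lemma \ref{slow} give
$$g_s-g_{t_k}=O(d_k),\qquad d_k:=\sqrt\eps+\frac1{k+1}+\frac1{n-k},$$
and $\sum_{k<n}d_k^2\le C$. In particular $\hat g_k-\hat g_{k-1}=O(d_{k-1})$. Lemma
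\ref{key} and \eqref{bdg} now yield
$$\int_0^t\cN_{X_s}g_s(Y_s)\dif s
=O(\sqrt\eps)+O\Big(\eps\sum_{k<n}d_k\Big)=O(\sqrt\eps).$$
All constants are uniform in $t\le T$, and the theorem follows.
\end{proof}

\section{Appendix}

Let $W_A(t):=\int_0^te^{(t-r)A}\dif W^1_r$. The Gaussian vector $AW_A(t)$ satisfies
$$\mE|AW_A(t)|^2=\sum_n\frac{\alpha_n\lambda_{1,n}}2(1-e^{-2\alpha_nt})
\le\frac12\Tr((-A)Q_1),$$
so $AW_A(t)=O(1)$. Comparing coordinates, we have
$W_A(t)=W^1_t+\int_0^tAW_A(r)\dif r$. In particular $W_A$ is continuous.

\begin{lemma}\label{slow}
We have $X_t=O(1)$ on $[0,T]$. Let $V=X-W^1$, $h\in\{\eps,\eps^2\}$ and $t_k=kh$. For
$t_k\le s\le t_{k+1}\wedge T$,
$$V_s-V_{t_k}=O\Big(h\ell+\frac1{k+1}\Big),\qquad
X_s-X_{t_k}=O\Big(\sqrt h+\frac1{k+1}\Big).$$
\end{lemma}

\begin{proof}
The mild equation gives
$|X_t|\le|x|+|W_A(t)|+C_*\int_0^t(1+|X_r|+|Y_r|^p)\dif r$. By Gronwall's inequality
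and \eqref{ybound}, $X_t=O(1)$, and therefore $F(X_t,Y_t)=O(1)$. Next,
$$V_s=e^{sA}x+\int_0^se^{(s-r)A}F(X_r,Y_r)\dif r+\int_0^sAW_A(r)\dif r.$$
By \eqref{semi}, the increment of the first term over $[t_k,s]$ is at most
$|x|/(k+1)$. That of the second is $O(h+\int_0^T\frac h{r+h}\dif r)=O(h\ell)$, and that
of the third is $O(h)$. Adding $W_s^1-W^1_{t_k}=O(\sqrt h)$ gives the bound for $X$.
\end{proof}

\begin{lemma}\label{barx}
Equation \eqref{ave} has a unique continuous mild solution. It is adapted to $W^1$,
and $\mE\exp(c\sup_{t\le T}|\bar X_t|)<\infty$ for every $c>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{corr}, $\bar F$ is Lipschitz on bounded sets and has linear growth. So
the mild equation has a unique global solution for each path of $W_A$, obtained by
Picard iteration. Gronwall's inequality gives
$\sup_{t\le T}|\bar X_t|\le C(1+|x|+\sup_{t\le T}|W_A(t)|)$. The claim follows from
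Fernique's theorem for the Gaussian element $W_A$ of $C([0,T];H_1)$.
\end{proof}

\end{document}
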